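\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title[Non-reversible real algebraic automata]{Bijective Real Algebraic Cellular Automata Need Not Be Reversible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B15, 14P05, 12J10, 20F50}
\keywords{Algebraic cellular automata; reversibility; surjunctivity; complete valued fields; real closed fields; locally finite groups}

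\begin{document}

\begin{abstract}
We construct a bijective cellular automaton $(\R^2)^\Z\to(\R^2)^\Z$ with polynomial local rule whose inverse is not a cellular automaton. This answers a question of Ceccherini-Silberstein and Coornaert. More generally, let $G$ be a group and $K$ a field complete for a non-trivial absolute value. We show that all bijective algebraic cellular automata over $K$ with universe $G$ are reversible exactly when $G$ is locally finite or $K$ is algebraically closed. Over $\R$ the alphabet of a counterexample can also be compact and connected. Over the real algebraic numbers, and over any other real closed proper subfield of $\R$, injective algebraic cellular automata are all surjective exactly when $G$ is locally finite. The examples are polynomial systems that become uniform contractions after a change of variables. Their non-locality is detected along a geodesic ray, so periodic groups are included.
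\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton $\tau\colon A^G\to A^G$ over a group $G$ is \emph{reversible} if it is bijective and $\tau^{-1}$ is again a cellular automaton. It is \emph{algebraic} over a field $K$ if $A$ is an affine algebraic set over $K$ and the local rule is given by polynomials. Automata of this kind were introduced by Gromov \cite{Gromov} and studied further in \cite{CCalg,CCP}.

Bijectivity implies reversibility when the alphabet is finite, and also for linear automata on finite-dimensional vector spaces \cite{CAG}. For algebraic automata the basic result is the following, which Ceccherini-Silberstein and Coornaert proved by methods going back to Gromov.

\begin{theorem}[{\cite[Theorem 1.3]{CCalg}}]\label{thm:CC}
Over an uncountable algebraically closed field, every bijective algebraic cellular automaton is reversible, whatever the group $G$.
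\end{theorem}

Without any structure on the alphabet the implication fails. Counterexamples over groups with an element of infinite order are given in \cite{CClin}. Yang \cite{YangRev} recently found counterexamples for every infinite alphabet and every group that is not locally finite, and the infinite-dimensional linear case is treated in \cite{CR}. These constructions use arbitrary set maps or infinite-dimensional spaces. They do not give polynomial rules in finitely many variables.

The field $\R$ is the natural next case. Injective polynomial self-maps of real algebraic sets are surjective \cite{BR,Borel,Kurdyka}, as over $\mathbb C$. On the other hand, a real algebraic cellular automaton can have non-closed image \cite{CCalg}, so the proof of Theorem~\ref{thm:CC} does not carry over. The following question was raised in \cite{CCalg}.

\begin{problem}[Ceccherini-Silberstein--Coornaert]\label{prob:real}
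Is there a bijective algebraic cellular automaton $\tau\colon A^\Z\to A^\Z$ over $\R$ that is not reversible?
\end{problem}

Such automata exist, and $\Z$ can be replaced by any group that is not locally finite. By a \emph{complete field} we mean a field that is complete with respect to a non-trivial absolute value, archimedean or not.

\begin{theorem}[Groups that are not locally finite]\label{thm:main}
Suppose that the group $G$ is not locally finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K$ is a complete field that is not algebraically closed, then some algebraic cellular automaton $(K^2)^G\to(K^2)^G$ over $K$ is bijective and not reversible.
\item Over $\R$ there is also a bijective non-reversible algebraic cellular automaton whose alphabet is a finite product of three-dimensional spheres.
\item If $F$ is a proper subfield of $\R$, then some algebraic cellular automaton $(F^2)^G\to(F^2)^G$ over $F$ is injective and not surjective. If $F$ is real closed, its image is moreover dense in the prodiscrete topology.
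\end{enumerate}
\end{theorem}

\begin{corollary}[Solution of Problem~\ref{prob:real}]\label{cor:answer}
Problem~\ref{prob:real} has a positive answer, with $A=\R^2$.
\end{corollary}

Together with Theorem~\ref{thm:CC}, this settles reversibility for every group and every complete field.

\begin{theorem}[Characterization]\label{thm:char}
Let $G$ be a group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $K$ be a complete field. Every bijective algebraic cellular automaton over $K$ with universe $G$ is reversible if and only if $G$ is locally finite or $K$ is algebraically closed.
\item Let $F$ be a real closed proper subfield of $\R$. Every injective algebraic cellular automaton over $F$ with universe $G$ is surjective if and only if $G$ is locally finite.
\end{enumerate}
\end{theorem}

Part (ii) does not cover $F=\R$. We do not decide whether an injective algebraic cellular automaton over $\R$ itself, with universe $\Z$, must be surjective.

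Here is the idea of the construction. A weak coupling of neighbouring cells can be inverted by iteration, and the resulting inverse usually has infinite range. This is standard for lattice dynamical systems. It also underlies the non-reversible automaton $x(n)\mapsto x(n)-t\,x(n+1)$ on the alphabet of formal power series in $t$; see \cite[Section 1.10]{CAG}. The difficulty for polynomial rules is that configurations may grow arbitrarily fast, and no non-constant polynomial is a small perturbation on all of them.

We get around this by making the rule perform a division. If the polynomial $q$ has no root in $K$, then
\[
        (x,u)\longmapsto(x,w),\qquad w=q(x)u,
\]
is a polynomial bijection of $K^2$. Once the output $w$ is prescribed, the variable $u=w/q(x)$ is a bounded Lipschitz function of $x$. We therefore couple neighbouring cells through $u$. The bounds on $u$ depend on $w$, and we compensate by multiplying the uncoupled term by suitable values of $q(w)$. The equation for a preimage then becomes a contraction whose constant is independent of the data.

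The output $w$ also serves as a switch, since a cell with $w=0$ has no influence on its neighbours. Taking $w$ to be the indicator function of a geodesic ray isolates one chain of dependencies. The use of a ray in a Cayley graph, in place of an element of infinite order, is due in this subject to Yang \cite{YangClosed,YangRev}.

Section~\ref{sec:prelim} collects preliminaries. The automaton is defined in Section~\ref{sec:construction} and inverted in Section~\ref{sec:inverse}. Section~\ref{sec:variations} treats compact alphabets and subfields of $\R$. Section~\ref{sec:examples} gives explicit rules over $\Z$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic cellular automata}

The group $G$ acts on $A^G$ by $(gz)(h)=z(g^{-1}h)$. A \emph{cellular automaton} is a map $\tau\colon A^G\to A^G$ of the form
\[
        \tau(z)(g)=\mu\bigl((z(gm))_{m\in M}\bigr),
\]
where $M\subset G$ is finite and $\mu\colon A^M\to A$. We call $M$ a memory set and $\mu$ the local rule. The automaton is algebraic over $K$ if $A\subset K^d$ is the common zero set of a family of polynomials and $\mu$ is the restriction of a polynomial map. Alphabets are assumed non-empty. In the definition of reversibility the inverse is not required to be algebraic.

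The prodiscrete topology on $A^G$ is the product of the discrete topologies on the factors. We shall disprove reversibility by the following observation.

\begin{lemma}\label{lem:criterion}
Let $\tau\colon A^G\to A^G$ be a bijective cellular automaton and let $p_1,p_2,\dots$ be distinct elements of $G$. Suppose that for each $N\geq1$ there are $z,z'\in A^G$ with $z(1_G)\neq z'(1_G)$ such that $\tau(z)$ and $\tau(z')$ agree outside $p_N$. Then $\tau$ is not reversible.
\end{lemma}

\begin{proof}
If $\tau^{-1}$ had a memory set $M$, then $z(1_G)$ would be a function of $\tau(z)|_M$. This fails for any $N$ with $p_N\notin M$.
\end{proof}

\subsection{The locally finite case}

A group is locally finite if its finitely generated subgroups are finite. The reduction to a finite subgroup in the next proof is well known; compare \cite{CClin}.

\begin{proposition}\label{prop:lf}
Let $G$ be locally finite and let $\tau\colon A^G\to A^G$ be a cellular automaton.
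\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\tau$ is bijective, then it is reversible.
\item If $\tau$ is injective and algebraic over a real closed field, then it is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
A memory set generates a finite subgroup $H$, and the local rule defines a map $\tau_H\colon A^H\to A^H$. The restriction of $\tau(z)$ to a coset $gH$ depends only on the restriction of $z$ to $gH$. Under the identification of $gH$ with $H$ it is given by $\tau_H$. So $\tau$ is a product of copies of $\tau_H$, and it is injective, or surjective, exactly when $\tau_H$ is.

In case (a), the inverse $\tau^{-1}$ is the corresponding product of copies of $\tau_H^{-1}$. It is equivariant, and $\tau^{-1}(z)(1_G)$ depends only on $z|_H$. Hence it is a cellular automaton with memory set $H$.

In case (b), $\tau_H$ is an injective polynomial self-map of the algebraic set $A^H$. Over $\R$ every such map is surjective, by Kurdyka's theorem \cite{Kurdyka}. Once the numbers of variables and equations and the degrees are bounded, that theorem is a first-order sentence. By the Tarski--Seidenberg principle \cite[Chapter 5]{BCR} it holds over every real closed field.
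\end{proof}

\subsection{Geodesic rays}

\begin{lemma}\label{lem:ray}
If $G$ is not locally finite, there are a finite set $S=S^{-1}\subset G\setminus\{1_G\}$ and distinct elements $p_0=1_G,p_1,p_2,\dots$ of $G$ such that
\[
        p_m\in p_nS\quad\Longleftrightarrow\quad|m-n|=1 .
\]
\end{lemma}

\begin{proof}
Take a finite symmetric set $S\not\ni1_G$ that generates an infinite subgroup. The geodesic words over $S$, ordered by the prefix relation, form an infinite tree with finite branching. K\"onig's lemma gives an infinite word $s_1s_2\cdots$ all of whose prefixes are geodesic. Put $p_n=s_1\cdots s_n$. Then $p_n$ has word length $n$, so the $p_n$ are distinct.

Consecutive terms are adjacent because $S$ is symmetric. Conversely, $p_m\in p_nS$ forces $|m-n|\leq1$ by comparing lengths, and $m\neq n$ because $1_G\notin S$.
\end{proof}

\subsection{Polynomials without roots}

\begin{lemma}\label{lem:q}
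Let $K$ be a complete field and let $q\in K[t]$ be a non-constant monic polynomial with no root in $K$. There is a constant $C\geq1$ such that, for all $t,t'\in K$,
\begin{equation}\label{eq:q}
        \frac{1+|t|}{|q(t)|}\leq C,
        \qquad
        \Bigl|\frac1{q(t)}-\frac1{q(t')}\Bigr|\leq C\,|t-t'| .
\end{equation}
\end{lemma}

\begin{proof}
Extend the absolute value to a splitting field and write $q(t)=\prod_{i=1}^d(t-\alpha_i)$. Since $K$ is complete, it is closed in the splitting field. Each $\alpha_i$ therefore has positive distance from $K$. Also $|t-\alpha_i|\geq(1+|t|)/2$ whenever $|t|\geq2|\alpha_i|+1$. Hence there is $m\in(0,1]$ with
\[
        |t-\alpha_i|\geq m(1+|t|)\qquad(t\in K,\ 1\leq i\leq d).
\]
This gives $(1+|t|)/|q(t)|\leq m^{-d}$.

Each function $t\mapsto1/(t-\alpha_i)$ is bounded by $m^{-1}$ on $K$ and is $m^{-2}$-Lipschitz there. Their product $1/q$ is thus $dm^{-d-1}$-Lipschitz. Take $C=dm^{-d-1}$.
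\end{proof}

\section{The construction on the affine plane}\label{sec:construction}

In this section and the next, $G$ is not locally finite and $K$ is a complete field that is not algebraically closed. Fix $S$ and $(p_n)$ as in Lemma~\ref{lem:ray}, and put $k=|S|$. Fix a non-constant monic polynomial $q$ without roots in $K$, and a constant $C$ as in Lemma~\ref{lem:q}. The absolute value is non-trivial, so we can choose $c\in K\setminus\{0\}$ with
\begin{equation}\label{eq:c}
        |c|\,k\,C^{k+1}\leq\tfrac12 .
\end{equation}

We write a configuration in $(K^2)^G$ as a pair of functions $G\to K$. For $f\in K^G$ let $\|f\|=\sup_g|f(g)|$, which may be infinite. For $w\in K^G$ put
\[
        D_w(g)=\prod_{s\in S}q\bigl(w(gs)\bigr).
\]
This function has no zeros. Define $\tau(x,u)=(y,w)$ by
\begin{equation}\label{eq:tau}
\begin{aligned}
        w(g)&=q\bigl(x(g)\bigr)\,u(g),\\
        y(g)&=D_w(g)\,x(g)-c\sum_{s\in S}u(gs).
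\end{aligned}
\end{equation}

\begin{lemma}\label{lem:algebraic}
The map $\tau\colon(K^2)^G\to(K^2)^G$ is an algebraic cellular automaton with memory set $\{1_G\}\cup S$.
\end{lemma}

\begin{proof}
Substitute the first line of \eqref{eq:tau} into the second. Then $y(g)$ and $w(g)$ become polynomials in the values of $x$ and $u$ on $\{g\}\cup gS$, and these polynomials do not depend on $g$.
\end{proof}

For $w\in K^G$ define $\Phi_w\colon K^G\to K^G$ by
\[
        \Phi_w(x)(g)=c\sum_{s\in S}\frac{w(gs)}{D_w(g)}\cdot\frac1{q(x(gs))}.
\]

\begin{lemma}[Fixed-point form]\label{lem:fixed}
The equality $\tau(x,u)=(y,w)$ holds if and only if
\begin{equation}\label{eq:fixed}
        u=\frac{w}{q(x)}
        \qquad\text{and}\qquad
        x=\frac{y}{D_w}+\Phi_w(x).
\end{equation}
Moreover, for all $w,x,x'\in K^G$,
\begin{equation}\label{eq:estimates}
        \Bigl\|\frac1{D_w}\Bigr\|\leq C^k,\qquad
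        \|\Phi_w(x)\|\leq\tfrac12,\qquad
        \|\Phi_w(x)-\Phi_w(x')\|\leq\tfrac12\|x-x'\| .
\end{equation}
\end{lemma}

\begin{proof}
Since $q$ has no root, the first line of \eqref{eq:tau} is equivalent to $u=w/q(x)$. Insert this in the second line and divide by $D_w(g)$ to obtain \eqref{eq:fixed}.

By \eqref{eq:q}, both $|1/q(t)|$ and $|t/q(t)|$ are at most $C$ on $K$. Hence $|1/D_w(g)|\leq C^k$. Since $q(w(gs))$ is one of the $k$ factors of $D_w(g)$, we also have
\[
        \Bigl|\frac{w(gs)}{D_w(g)}\Bigr|\leq C^k\qquad(g\in G,\ s\in S).
\]
The function $1/q$ is bounded by $C$ and is $C$-Lipschitz. The last two estimates in \eqref{eq:estimates} now follow from \eqref{eq:c}.
\end{proof}

No growth condition on $w$, $x$ or $x'$ enters these estimates.

\section{The inverse map}\label{sec:inverse}

\subsection{Existence and uniqueness of preimages}

\begin{proposition}\label{prop:bijective}
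The automaton $\tau$ is bijective. If $\tau(x,u)=(y,w)$ and $\tau(x',u')=(y',w)$, then
\begin{equation}\label{eq:stability}
        \|x-x'\|\leq2C^k\|y-y'\| .
\end{equation}
\end{proposition}

\begin{proof}
Fix $(y,w)$ and write $x=y/D_w+h$. By Lemma~\ref{lem:fixed}, the preimages of $(y,w)$ correspond bijectively to the solutions $h\in K^G$ of
\[
        h=\Phi_w\bigl(y/D_w+h\bigr).
\]
By \eqref{eq:estimates}, every solution lies in $B=\{h\in K^G:\|h\|\leq\frac12\}$. The right-hand side maps $B$ into itself and is $\frac12$-Lipschitz for the supremum metric. This metric on $B$ is complete because $K$ is complete. Banach's fixed point theorem gives exactly one solution.

To prove \eqref{eq:stability}, assume that $\|y-y'\|$ is finite. From \eqref{eq:fixed} and \eqref{eq:estimates} we first get $\|x-x'\|\leq C^k\|y-y'\|+1<\infty$. The same relations give
\[
        \|x-x'\|\leq C^k\|y-y'\|+\tfrac12\|x-x'\| ,
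\]
and \eqref{eq:stability} follows.
\end{proof}

\subsection{Dependence on distant cells}

From now on let $w$ be the indicator function of $P=\{p_0,p_1,\dots\}$. By Lemma~\ref{lem:ray}, the points of $P$ in $p_nS$ are $p_{n+1}$ and, if $n\geq1$, also $p_{n-1}$. So whenever $\tau(x,u)=(y,w)$,
\begin{equation}\label{eq:chain}
        y(p_n)=D_w(p_n)\,x(p_n)-\frac{c}{q(x(p_{n-1}))}-\frac{c}{q(x(p_{n+1}))},
\end{equation}
where the middle term is omitted for $n=0$.

\begin{proposition}\label{prop:nonlocal}
The automaton $\tau$ is not reversible.
\end{proposition}

\begin{proof}
Let $z=(0,w/q(0))$. The second component of $\tau(z)$ is $w$, so we may write $\tau(z)=(y,w)$. The equation $q(t)=q(0)$ has finitely many solutions. Choose $\rho>0$ such that $t=0$ is its only solution with $|t|\leq\rho$. Then choose $\eta\in K\setminus\{0\}$ with $2C^k|\eta|\leq\rho$.

Given $N\geq1$, let $y_N$ be obtained from $y$ by adding $\eta$ at the single site $p_N$. Put
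\[
        z_N=(x_N,u_N)=\tau^{-1}(y_N,w).
\]
By \eqref{eq:stability}, $\|x_N\|\leq\rho$. We shall show that $x_N(1_G)\neq0$. The proposition then follows from Lemma~\ref{lem:criterion}, applied to $z$ and $z_N$.

First we check that $x_N(p_N)\neq0$. At every site $g\neq p_N$, subtracting the equations \eqref{eq:fixed} for $z_N$ and $z$ gives
\[
        |x_N(g)|=|\Phi_w(x_N)(g)-\Phi_w(0)(g)|\leq\tfrac12\|x_N\| .
\]
If $x_N(p_N)$ were zero, we would get $\|x_N\|\leq\frac12\|x_N\|$ and hence $x_N=0$. Then $z_N=z$, which is impossible because $y_N\neq y$.

Now suppose that $x_N(p_0)=0$. Let $0\leq n<N$, and assume that $x_N$ vanishes at $p_0,\dots,p_n$. We have $y_N(p_n)=y(p_n)$, so comparing \eqref{eq:chain} for $z_N$ and $z$ yields
\[
        q\bigl(x_N(p_{n+1})\bigr)=q(0).
\]
As $|x_N(p_{n+1})|\leq\rho$, this forces $x_N(p_{n+1})=0$. By induction $x_N(p_N)=0$, contrary to the previous paragraph.
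\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Combine Lemma~\ref{lem:algebraic} with Propositions~\ref{prop:bijective} and~\ref{prop:nonlocal}.
\end{proof}

\begin{remark}[Two topologies]
The configurations $\tau(z_N)$ converge to $\tau(z)$ in the prodiscrete topology, but $z_N$ does not converge to $z$. Thus $\tau^{-1}$ is not even continuous for that topology.

By contrast, $\tau$ is a homeomorphism for the product of the metric topologies on the factors $K^2$. Indeed, the $n$-th iterate in the proof of Proposition~\ref{prop:bijective}, started at $h=0$, depends continuously at each site on finitely many output values. It lies within $2^{-n}$ of the fixed point, uniformly in the data.
\end{remark}

\section{Compact alphabets and subfields of the reals}\label{sec:variations}

\subsection{Products of spheres}

Let $L\subset\R^4$ be the group of unit quaternions. It is an algebraic set. Multiplication and inversion are polynomial maps on it, since the inverse of a unit quaternion is its conjugate. The Euclidean distance on $L$ is invariant under inversion and under left and right translations.

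For $b\in L$ put $\gamma_b(x)=xbx^{-1}$. From $\gamma_b(x)=1+x(b-1)x^{-1}$ we get
\begin{equation}\label{eq:conj}
        |\gamma_b(x)-\gamma_b(x')|\leq2\,|b-1|\,|x-x'|\qquad(x,x'\in L).
\end{equation}
The centre of $L$ is $\{\pm1\}$. The centralizer of a non-central element is a circle, and its conjugacy class is a two-dimensional sphere.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Keep $S$, $k$ and $(p_n)$ as above, and fix an ordering of $S$. Choose $a\in L$ with $0<|a-1|\leq1/(8k)$, and put $\beta(v)=vav^{-1}a^{-1}$ for $v\in L$. Then $\beta(1)=1$ and
\[
        |\beta(v)-1|=|vav^{-1}-a|\leq2|a-1|\leq\frac1{4k}.
\]

Take the alphabet $A=L\times L^S$. Write a configuration as $(x,v)$, with $x\in L^G$ and $v=(v_s)_{s\in S}$, $v_s\in L^G$. Define
\[
        \sigma(x,v)=\bigl(x\cdot\Gamma_v(x),\,v\bigr),
        \qquad
        \Gamma_v(x)(g)=\prod_{s\in S}\gamma_{\beta(v_s(g))}\bigl(x(gs)\bigr),
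\]
where $x\cdot\Gamma_v(x)$ is the pointwise product. This is an algebraic cellular automaton over $\R$.

The equation $\sigma(x,v)=(y,v)$ reads $x=y\cdot\Gamma_v(x)^{-1}$. By \eqref{eq:conj}, each of the $k$ factors of $\Gamma_v(x)(g)$ is a $1/(2k)$-Lipschitz function of $x$. The right-hand side is therefore a $\frac12$-Lipschitz self-map of $L^G$ with the supremum metric. That space is complete, so $\sigma$ is bijective.

It remains to verify the hypothesis of Lemma~\ref{lem:criterion}. Choose $v_*\in L$ not commuting with $a$, and let $b=\beta(v_*)$. Then $0<|b-1|\leq\frac14$, so $b$ is not central. Let $Z$ be its centralizer. Put $v_s(g)=v_*$ if $g=p_n$ and $gs=p_{n+1}$ for some $n$, and $v_s(g)=1$ otherwise. The first component $y$ of $\sigma(x,v)$ is then
\begin{equation}\label{eq:sphere-chain}
        y(p_n)=x(p_n)\,\gamma_b\bigl(x(p_{n+1})\bigr),
        \qquad
        y(g)=x(g)\quad(g\notin P).
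\end{equation}

Fix $N\geq1$ and $\delta_N\in L\setminus Z$. We choose $x_{n+1}\in L$ and $\delta_n\in L\setminus Z$ for $n=N-1,\dots,0$, in this order. Given $\delta_{n+1}\notin Z$, the commutator
\[
        \kappa=b\,\delta_{n+1}b^{-1}\delta_{n+1}^{-1}
\]
is not $1$. It is not $-1$ either, because $|\kappa-1|\leq2|b-1|<2$. Its conjugacy class is a sphere and so is not contained in the circle $Z$. Choose $x_{n+1}$ such that $\delta_n=x_{n+1}\kappa\,x_{n+1}^{-1}$ lies outside $Z$. A direct computation gives
\begin{equation}\label{eq:delta}
        \delta_n=\gamma_b(x_{n+1})\,\gamma_b(x_{n+1}\delta_{n+1})^{-1}.
\end{equation}

Put $x_0=1$. Define $x(p_n)=x_n$ and $x'(p_n)=x_n\delta_n$ for $0\leq n\leq N$, and let $x$ and $x'$ equal $1$ at all other sites. By \eqref{eq:sphere-chain} and \eqref{eq:delta}, the configurations $\sigma(x,v)$ and $\sigma(x',v)$ agree outside $p_N$. On the other hand, $x'(1_G)=\delta_0\neq1=x(1_G)$. Hence $\sigma$ is not reversible.
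\end{proof}

\subsection{Proper subfields}

Return to the automaton \eqref{eq:tau}, with $K=\R$, $q(t)=1+t^2$ and a rational constant $c$. Its local rule has rational coefficients. It therefore defines an algebraic cellular automaton
\[
        \tau_F\colon(F^2)^G\longrightarrow(F^2)^G
\]
over every field $F$ of characteristic zero.

\begin{proposition}\label{prop:rational}
For every $\xi\in\R$ there is $(x,u)\in(\R^2)^G$ with $x(1_G)=\xi$ and $\tau_\R(x,u)\in(\Q^2)^G$.
\end{proposition}

\begin{proof}
Let $w$ be the indicator function of $P$, and set $x(p_0)=\xi$. Suppose that $x(p_0),\dots,x(p_n)$ have been chosen. As $x(p_{n+1})$ runs through $\R$, the right-hand side of \eqref{eq:chain} runs through an interval of positive length. Choose $x(p_{n+1})$ so that this value is rational. This defines $x$ on $P$.

Put $u=1/q(x)$ on $P$ and $u=0$ elsewhere. For $g\notin P$ set
\[
        x(g)=\frac{c}{D_w(g)}\sum_{s\in S}u(gs).
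\]
Then $q(x)u=w$, so $\tau_\R(x,u)=(y,w)$ for some $y$. By construction $y$ is rational on $P$ and zero outside $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
The map $\tau_F$ is a restriction of $\tau_\R$, so it is injective. Apply Proposition~\ref{prop:rational} to some $\xi\in\R\setminus F$. We obtain a configuration in $(\Q^2)^G\subset(F^2)^G$ whose only real preimage does not lie in $(F^2)^G$. Hence $\tau_F$ is not surjective.

Now let $F$ be real closed. Prescribing values in $F^2$ for the output on a finite subset of $G$ amounts to a finite polynomial system with coefficients in $F$. This system has a real solution because $\tau_\R$ is surjective. By the Tarski--Seidenberg principle it has a solution in $F$. Thus the image of $\tau_F$ meets every non-empty prodiscrete open set.
\end{proof}

\subsection{The problem and the characterization}

\begin{proof}[Proof of Corollary~\ref{cor:answer}]
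Take $G=\Z$ and $K=\R$ in Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For (i), suppose first that $G$ is locally finite. Then Proposition~\ref{prop:lf}(a) applies. Suppose next that $K$ is algebraically closed. A complete field has no isolated points, so it is uncountable by Baire's theorem, and Theorem~\ref{thm:CC} applies. In all other cases Theorem~\ref{thm:main}(a) provides a counterexample.

Part (ii) follows from Proposition~\ref{prop:lf}(b) and Theorem~\ref{thm:main}(c).
\end{proof}

\begin{remark}[One rule over three real closed fields]\label{rem:three}
The automaton $\tau_F$ is bijective for $F=\R$. It is injective but not surjective when $F$ is the field of real algebraic numbers. When $F$ is an ultrapower of $\R$ along a non-principal ultrafilter on the positive integers, it is surjective but not injective.

To see surjectivity over the ultrapower, represent a configuration by a sequence of real configurations and take their preimages. For non-injectivity, use the sequence $(z_N)$ from the proof of Proposition~\ref{prop:nonlocal}. It defines a configuration over $F$ that differs from $z$ at $1_G$ and has the same image as $z$.

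So neither injectivity nor surjectivity of an algebraic cellular automaton transfers between real closed fields, although both transfer for polynomial maps in finitely many variables.
\end{remark}

\section{Explicit examples}\label{sec:examples}

Over $\Z$ a one-sided neighbourhood suffices, and the verification is short enough to repeat in full.

\begin{example}[The real plane]\label{ex:plane}
Define $\tau\colon(\R^2)^\Z\to(\R^2)^\Z$ by $\tau(x,u)=(y,w)$, where
\[
        w_n=(1+x_n^2)\,u_n,
        \qquad
        y_n=(1+w_{n+1}^2)\,x_n-u_{n+1}.
\]
The local rule has integer coefficients and memory set $\{0,1\}$. A preimage of $(y,w)$ corresponds to a solution of
\[
        x_n=\frac{y_n}{1+w_{n+1}^2}+\frac{w_{n+1}}{1+w_{n+1}^2}\cdot\frac1{1+x_{n+1}^2}
        \qquad(n\in\Z).
\]
The last term is at most $\frac12$ in absolute value and is $\frac12$-Lipschitz in $x_{n+1}$. As in Proposition~\ref{prop:bijective}, there is exactly one solution.

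For $w\equiv1$ and $y\equiv-1$ the solution is $x\equiv0$. Change $y_N$ to $0$ for a single $N\geq1$. The solution becomes
\[
        x_n=0\quad(n>N),\qquad
        x_N=\tfrac12,\qquad
        x_n=-\frac{x_{n+1}^2}{2(1+x_{n+1}^2)}\quad(n<N).
\]
In particular $x_0\neq0$, however large $N$ is. So $\tau$ is bijective and not reversible.
\end{example}

\begin{example}[A single sphere]
Let $b$ be a unit quaternion with $0<|b-1|\leq\frac14$, and define $\sigma\colon L^\Z\to L^\Z$ by
\[
        \sigma(x)_n=x_n\,x_{n+1}\,b\,x_{n+1}^{-1}.
\]
By \eqref{eq:conj}, the equation for a preimage is a contraction, so $\sigma$ is bijective. Given $N\geq1$, choose $x_n$ and $\delta_n$ for $0\leq n\leq N$ as in the proof of Theorem~\ref{thm:main}(b). Put $x_n=1$ for all other $n$ and $\delta_n=1$ for $n>N$, and define $\delta_n$ for $n<0$ by the recursion \eqref{eq:delta}. The configurations $(x_n)$ and $(x_n\delta_n)$ differ at $0$, and their images agree outside $N$. Hence $\sigma$ is not reversible.
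\end{example}

\begin{remark}[Periodic groups]
None of the proofs uses an element of infinite order. Theorem~\ref{thm:main} therefore applies to every finitely generated infinite periodic group, such as the first Grigorchuk group \cite{Grigorchuk}. Each such group carries bijective non-reversible polynomial automata with alphabet $\R^2$, and likewise with alphabet $\Q_p^2$ for every prime $p$. For these groups the examples cannot be induced from a cyclic subgroup, since cyclic subgroups are finite and Proposition~\ref{prop:lf}(a) applies to them.
\end{remark}

\end{document}
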